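\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\C P}
\newcommand{\ball}{\C H^{10}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\forms}{\mathcal{C}}
\newcommand{\framed}{\mathcal{F}}
\newcommand{\moduli}{\mathcal{M}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}}
\newcommand{\Phat}{\widehat{P\mathcal{C}}}
\newcommand{\Dhat}{\widehat{\Delta}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\quot}{P\Gamma\backslash\ball}
\newcommand{\BB}{\overline{P\Gamma\backslash\ball}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

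\begin{document}

\title[Cubic Threefolds and the Ball]{A Short Proof that the Moduli
Space of Cubic Threefolds is a Ball Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock, Carlson and Toledo showed that blowing up one point of the
moduli space of cubic threefolds, and then contracting one curve,
produces the Baily--Borel compactification of an arithmetic quotient
of the complex $10$-ball.  We give a short proof, based on a formula
for the Jacobian of the period map.  It uses no global Torelli theorem
and no limit Hodge structures.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec-intro}

The moduli space of smooth plane cubics is a quotient of the disk.
One way to prove this is to check that the period map of marked curves
is proper and unramified, and then to recall that the disk is simply
connected.  Allcock, Carlson and Toledo found analogous
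uniformizations for cubic surfaces \cite{ACT-surfaces} and cubic
threefolds \cite{ACT}, using the periods of the triple cover of
projective space branched along the cubic.  For threefolds they take
injectivity from Voisin's Torelli theorem for cubic fourfolds
\cite{voisin}.  They then make a long study of the chordal cubic, the
secant variety of a rational normal quartic, at which the period map
is indeterminate.  In this article we prove their theorem by the
covering argument instead.

To state it, let $\moduli_0\subset\moduli_s\subset\moduli_{ss}$ be the
moduli spaces of smooth, stable and semistable cubic threefolds.  Let
$\Mhat_{ss}$ be the blowup of $\moduli_{ss}$ at the chordal cubic and
$\Mhat_s$ its stable part, as defined in section~\ref{sec-moduli}.
The following is contained in theorem~\ref{thm-main}, which is the
main theorem of \cite{ACT} in its full form.

\begin{theorem}
The period map gives an isomorphism
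\[
\Mhat_s\longrightarrow\quot .
\]
It carries the discriminant and the exceptional divisor onto the
images of two hyperplane arrangements $\HH_\Delta$ and $\HH_c$, so
that
\[
\moduli_s\cong P\Gamma\backslash(\ball-\HH_c),\qquad
\moduli_0\cong P\Gamma\backslash\bigl(\ball-(\HH_c\cup\HH_\Delta)\bigr).
\]
It extends to a morphism from $\Mhat_{ss}$ to the Baily--Borel
compactification, which contracts one rational curve to a cusp and is
otherwise an isomorphism.
\end{theorem}

Here $\Gamma$ is the full isometry group of the primitive cohomology
$\Lambda$ of the triple cover, regarded as a Hermitian lattice of
signature $(10,1)$ over the Eisenstein integers.  The hyperplanes are
the orthogonal complements of the two kinds of norm~$3$ vectors in
$\Lambda$.

The main point is that the Jacobian of the period map can be found by
counting degrees.  It has no zeros on the smooth cubics, so it must be
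a power of the discriminant $\delta$, and homogeneity makes the
exponent $-2/3$.  Given this formula, crude upper bounds on the
periods imply that the period map is unramified along both boundary
divisors.  We never need to know what the limiting periods are.

In section~\ref{sec-moduli} we set up the period map and the blowup.
In section~\ref{sec-isolated} we show that near a cubic with mild
isolated singularities the monodromy fixes a nonzero vector of norm at
most~$0$.  In section~\ref{sec-chordal} a change of variables makes
the same argument work near the chordal cubic.  These fixed vectors
give the upper bounds, and in section~\ref{sec-extension} they let us
extend the period map by Riemann's theorem.
Section~\ref{sec-jacobian} contains the Jacobian formula and the
covering argument.  We deduce the main theorem in
section~\ref{sec-main}, using two facts about the monodromy group and
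the hyperplanes that are proved in section~\ref{sec-group}.

Besides standard theory, we quote two specific results.  One is the
classification of semistable cubic threefolds
\cite{allcock-GIT,yokoyama}, which \cite{ACT} and \cite{LS} also take
as their starting point.  The other is Allcock's set of generators for
the isometry group of a certain lattice of rank~$10$
\cite{allcock-leech}.  It serves only to show that the monodromy group
is all of $P\Gamma$ rather than a subgroup of finite index.  No result
of \cite{ACT} or \cite{LS} is assumed.  In particular we do without
the local models of the discriminant, the two semistable reductions,
and the period maps of Deligne--Mostow and Kond\=o that enter
\cite{ACT}.  We also do not recover the additional information about
limit Hodge structures that those methods provide.

Looijenga and Swierstra \cite{LS} determined the image of $\moduli_s$
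independently.  They use Voisin's theorem, their general theory of
boundary pairs, and a computation of the homology of the smooth part
of the chordal fourfold.  Yu and Zheng \cite{YZ} derive it from the
description of the period map for all cubic fourfolds
\cite{voisin,looijenga-fourfolds,laza}.  Park \cite{park} obtains the
extension away from the chordal cubic using Hodge modules.

Several of our ingredients are borrowed.  The weights in our change of
variables are those of the first blowup in \cite[\S5]{ACT}, and both
\cite{ACT} and \cite{LS} compute $\Lambda$ from a chain of vanishing
cycles.  The homogeneity of the period vector and the use of a nonzero
period at a simple elliptic singularity appear in \cite{LS}.  Covering
arguments are the method of Deligne and Mostow \cite{DM}, Thurston
\cite{thurston} and Couwenberg, Heckman and Looijenga \cite{CHL}.
That determinants of periods are powers of a discriminant is a
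familiar principle in singularity theory \cite{AGV}.  What we add is
the observation that this principle, with the bounds of
sections~\ref{sec-isolated} and~\ref{sec-chordal}, can replace both
the Torelli theorem and the Hodge theory at the boundary.

\section{Moduli and periods of cubic threefolds}
\label{sec-moduli}

This section fixes notation, defines the period map, and records what
we need from geometric invariant theory.  Nothing in it is new.

Let $\forms$ be the $35$-dimensional space of cubic forms in
$x_0,\dots,x_4$.  The discriminant $\delta$ is an irreducible
$\SL_5$-invariant polynomial of degree~$80$ on $\forms$.  We write
$\Delta$ for its zero locus, whose general member has a single node,
and $\forms_0$ for the complement.  For $F\in\forms$ let $\gl_5F$ be
the span of the $25$ forms $x_i\,\partial F/\partial x_j$; these are
linearly independent if $F$ is stable.  Let $V\subset\cp^5$ be the
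fourfold $F+x_5^3=0$, and let $\sigma$ multiply $x_5$ by
$\omega=\exp(2\pi i/3)$.  Put $\E=\Z[\omega]$ and $\theta=\sqrt{-3}$.

Suppose $F\in\forms_0$.  The primitive part of $H^4(V;\Z)$ has rank
$22$ and determinant~$3$, and we identify it with the group of
homology classes of degree zero.  Since $V/\sigma=\cp^4$, no nonzero
primitive class is fixed by $\sigma$.  Letting $\omega$ act as
$\sigma^*$ therefore gives a free $\E$-module $\Lambda(V)$ of
rank~$11$.  It has a unique Hermitian form whose real part is $3/2$
times the intersection form, and this takes values in $\theta\E$.
Projection identifies $\Lambda(V)\otimes_\E\C$ with the
$\omega$-eigenspace of $H^4(V;\C)$.  The lattices $\Lambda(V)$ form a
local system on $\forms_0$.  We write $\Lambda$ for the one at a
basepoint, $\Lambda_\C$ for $\Lambda\otimes_\E\C$, and $\Gamma$ for
$\Aut\Lambda$.  The norm of a vector $v$ is $\ip vv$, and $\ball$ is
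the ball of negative lines in $\Lambda_\C$.

Let $\Omega$ be the standard form on $\cp^5$, equal to
$dx_1\wedge\dots\wedge dx_5$ where $x_0=1$.  The \emph{period vector}
$\varpi(F)$ is the residue of $\Omega/(F+x_5^3)^2$.  Up to a universal
constant,
\begin{equation}
\label{eq-period}
\ip{\varpi}{v}=\int_{\text{tube around }v}\frac{\Omega}{(F+x_5^3)^2}
\qquad\text{for } v\in\Lambda(V).
\end{equation}
We view $\varpi$ as a multivalued holomorphic map
$\forms_0\to\Lambda_\C$.  It is locally constant on $\SL_5$-orbits.
It is homogeneous of degree $-5/3$, as one sees by replacing $F$ and
$x_5$ by $\lambda^3F$ and $\lambda x_5$.  By Griffiths' residue
calculus \cite{griffiths}, $\varpi$ spans $H^{3,1}$, and its
orthogonal complement in the $\omega$-eigenspace has type $(2,2)$.  So
$\Lambda$ has signature $(10,1)$ and $\varpi$ is negative.  The same
calculus shows that the derivative
$G\mapsto-2\Res\bigl(G\Omega/(F+x_5^3)^3\bigr)$ of $\varpi$ induces an
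isomorphism
\begin{equation}
\label{eq-local-torelli}
\forms/\gl_5F\;\cong\;\Lambda_\C/\C\varpi .
\end{equation}

A framing of $F$ is an isometry $\Lambda(V)\to\Lambda$, taken up to
units.  Framed smooth threefolds form a principal $P\Gamma$-covering
$P\framed_0\to P\forms_0$, not yet known to be connected.  The line
$\C\varpi$ defines the period map $g:P\framed_0\to\ball$, which is
$P\Gamma$-equivariant and factors through
$\moduli_0^f=P\framed_0/\PGL_5$.

A \emph{root} is a lattice vector $r$ of norm~$3$, and its
\emph{mirror} is the hyperplane $r^\perp\subset\ball$.  The mirrors
form a locally finite arrangement.  The two \emph{triflections} in $r$
fix $r^\perp$ pointwise and multiply $r$ by $\omega^{\pm1}$; they lie
in $\Gamma$ because $\theta$ divides all inner products.  The ideal
$\ip r\Lambda$ is $\theta\E$ or $3\E$, and $r$ is called nodal or
chordal accordingly.  We write $\HH_\Delta$ and $\HH_c$ for the unions
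of the nodal and the chordal mirrors.

\begin{theorem}[Allcock \cite{allcock-GIT}, Yokoyama \cite{yokoyama}]
\label{thm-GIT}
A cubic threefold is stable exactly when all its singularities have
types $A_1,\dots,A_4$.  The set $\moduli_{ss}-\moduli_s$ is the
disjoint union of a point and an irreducible rational curve.  The
closed orbit over the point consists of cubics with three $D_4$
singularities.  The closed orbits over the curve are the orbit of
chordal cubics, and orbits of cubics whose singularities are $2A_5$ or
$2A_5+A_1$.
\end{theorem}

As our chordal cubic we take
\[
F_c=\det\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix}.
\]
Its singular locus is the curve $R$ parameterized by
$(1,s,s^2,s^3,s^4)$, and its stabilizer in $\PGL_5$ is
$\Aut R=\PGL_2$.  Restriction to $R$ maps $\forms$ onto the
$13$-dimensional space of binary forms $f(s)$ of degree~$12$.  The
kernel contains $\gl_5F_c$, and so equals it, both having
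dimension~$22$.  Thus the binary forms are the normal space to the
chordal orbit.

Let $\Phat$ be the blowup of $P\forms$ along the closure of that
orbit, $E$ the exceptional divisor, and $\Dhat$ the proper transform
of $\Delta$.  Polarize $\Phat$ by a large multiple of the hyperplane
class minus $E$, and put
\[
\Mhat_{ss}=\Phat_{ss}/\!/\SL_5,\qquad \Mhat_s=\Phat_s/\SL_5 .
\]
The general theorem on such blowups \cite{kirwan,reichstein} says that
$\Phat_{ss}$ is the preimage of $P\forms_{ss}$, minus the proper
transform of the set of points whose orbit closures contain the orbit
blown up.  By Luna's slice theorem \cite{luna}, this set corresponds
to the cone of unstable vectors in the normal space.  Hence a point of
$E$ over $F_c$ is semistable or stable exactly when its binary form
is, that is, when all roots have multiplicity $\le6$ or $\le5$
respectively.  Also, $\Mhat_{ss}\to\moduli_{ss}$ is an isomorphism
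away from the chordal point, and $\moduli_s$ is the complement of the
image of $E$ in $\Mhat_s$.

The strictly semistable binary forms give a single point of
$\Mhat_{ss}$.  The proper transform of the curve in
theorem~\ref{thm-GIT} must pass through it.  So $\Mhat_{ss}-\Mhat_s$
is again the disjoint union of a point and an irreducible rational
curve.  We call them the $D_4$ point and the $A_5$ curve.

\section{Periods near isolated singularities}
\label{sec-isolated}

Consider a holomorphic family of cubic forms over a small ball $U$,
whose smooth members form a nonempty subset $U_0$.  Its local
monodromy group is the image of $\pi_1(U_0)$ in $\Gamma$.  The aim of
this section is the following.

\begin{theorem}
\label{thm-isolated}
Suppose each singularity of the threefold $F_*=0$ has type
$A_1,\dots,A_5$ or $D_4$, and let $U$ be a small ball around $F_*$ in
$\forms$.
\begin{enumerate}
\item[(i)] The local monodromy group fixes a nonzero $v\in\Lambda$ of
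norm $\le0$.
\item[(ii)] If $F_*$ is stable, then $v$ may be taken negative, and
$\varpi$ is bounded on $U_0$.
\item[(iii)] If $F_*$ is not stable, then the local monodromy group is
infinite.
\end{enumerate}
\end{theorem}

We recall some singularity theory \cite{AGV}.  A singularity $h=0$ of
the threefold gives the singularity $h+x_5^3=0$ of $V$.  The Milnor
lattice of the latter, meaning $H_4$ of its Milnor fiber, is as a
group the tensor product of those of $h$ and $x_5^3$.  As before,
$\sigma$ makes it a Hermitian $\E$-lattice.  The types correspond as
follows:
\[
\begin{array}{c|cccc|cc}
h&A_1&A_2&A_3&A_4&A_5&D_4\\ \hline
h+x_5^3&A_2&D_4&E_6&E_8&\tilde E_8&\tilde E_6\rule{0pt}{13pt}
\end{array}
\]
The Milnor lattice is positive definite in the first four cases and
positive semidefinite in the last two.  For a node it is spanned over
$\E$ by a root, and the monodromy is a triflection in that root.  In
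general, perturb $h$ to a Morse function with distinct critical
values.  Then the roots vanishing along a distinguished system of
paths to these values form an $\E$-basis of the Milnor lattice.

\begin{lemma}
\label{lem-linear}
In a Hermitian $\E$-lattice of signature $(n,1)$, a positive
semidefinite sublattice $L$ is orthogonal to some nonzero vector $v$
of norm $\le0$.  If $L$ is definite then $v$ may be taken negative.
If $v$ is negative then its stabilizer is finite, and any set of
negative complex vectors $z$ on which $\ip zv$ is bounded is itself
bounded.
\end{lemma}

\begin{proof}
If $L$ is degenerate, take $v$ in its radical.  Otherwise $L$ is
definite, and the signature shows that $L^\perp$ contains a negative
vector.  For the last assertion, note that $v^\perp$ is positive
definite, and that if $z=\lambda v+z'$ is negative, with $z'\perp v$,
then $\ip{z'}{z'}<|\lambda|^2|\ip vv|$.
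\end{proof}

\begin{lemma}
\label{lem-cycles}
Let $K_u$, for $u$ near $0$, be a holomorphic family of hypersurfaces,
either in $\cp^5$, or in a closed ball in $\C^5$ and transverse to its
boundary.  Suppose $K_0$ has isolated singularities.  If a class $v$
in $H_4$ of a smooth member is orthogonal to their Milnor lattices,
then $v$ is fixed by the local monodromy.  Moreover, a single
$5$-cycle, disjoint from every $K_u$ including $K_0$, serves as a tube
around $v$ for all $u$.
\end{lemma}

\begin{proof}
Remove from $K_u$ its intersections $M_i$ with Milnor balls around the
singular points of $K_0$.  What remains is a trivial family of compact
manifolds with boundary, all lying in one tubular neighborhood of the
central one.  So it suffices to show that $v$ comes from this
remainder.  The obstruction is its image in
$\bigoplus H_4(M_i,\partial M_i)$.  By Lefschetz duality, this image
is the intersection pairing of $v$ with the Milnor lattices.
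\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-isolated}]
Let $L\subset\Lambda$ be the span of the images of the Milnor
lattices, which are mutually orthogonal.  Choose $v$ by
lemma~\ref{lem-linear}.  By lemma~\ref{lem-cycles}, $v$ is invariant
and the integral \eqref{eq-period} extends holomorphically to $U$.
With lemma~\ref{lem-linear}, this proves (i) and (ii).

For (iii), choose coordinates so that all singular points lie in the
chart $x_0=1$.  Consider the cubics $F_*+x_0^2\ell-tx_0^3$, where
$\ell$ is a small general linear form.  Letting $t$ circle the
critical values shows that the local monodromy group contains
triflections in a set of roots spanning $L$.  So its fixed space is
exactly $L^\perp$.  The fixed space of a finite group of isometries is
nondegenerate, because averaging is a self-adjoint projection onto it.
It therefore suffices to find a nonzero element of $L\cap L^\perp$.

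At an $A_5$ or $D_4$ point there are local coordinates in which
$F_*+x_5^3$ is $\phi=\sum_{j=1}^5z_j^{a_j}$, with exponents
$(2,2,2,6,3)$ or $(2,2,3,3,3)$.  In both cases $\sum1/a_j=2$.  The
fourfold associated to $F_*-tx_0^3$ is locally $\phi=t$.  For small
$t>0$ let $\Sigma_t$ be the simplex in it on which all $z_j$ are real
and nonnegative.  Let $\rho_j$ multiply $z_j$ by $\exp(2\pi i/a_j)$,
and put $\rho=\rho_1\cdots\rho_5$.  Following Pham \cite{pham}, form
the cycle
\[
\xi_t=(1+\rho+\dots+\rho^5)(1-\rho_1)\cdots(1-\rho_5)\Sigma_t .
\]
It is fixed by $\rho$, which is the monodromy of $\phi$, so it lies in
the radical of the Milnor lattice.  Its class in $\Lambda$ thus lies
in $L\cap L^\perp$.

Now $\int_{\Sigma_t}dz/d\phi$ is a nonzero multiple of $t$.  Each
$\rho_j$ multiplies the integrand by a scalar other than~$1$, and
$\rho$ preserves it.  Hence $\int_{\xi_t}dz/d\phi=\kappa t$ with
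$\kappa\ne0$.  Write $\Omega=q(z)\,dz$, where $q(0)\neq0$.  Up to a
constant factor, the period \eqref{eq-period} of $\xi_t$ is
\[
\frac{d}{dt}\int_{\xi_t}q\,\frac{dz}{d\phi}=\kappa\,q(0)+O(t^{1/6}).
\]
So the class of $\xi_t$ in $\Lambda$ is nonzero.
\end{proof}

\section{Periods near a chordal cubic}
\label{sec-chordal}

In this section we prove the analogue of
theorem~\ref{thm-isolated}(i,ii) along $E$, and compute $\Lambda$.
The idea is to magnify a neighborhood of the curve $R$, after which
only isolated singularities remain.

Choose a linear map $f\mapsto G_f$ from binary forms to $\forms$ with
$G_f|_R=f$.  Every semistable point of $E$ is equivalent to one lying
over $F_c$, whose binary form $f_*$ is monic of degree $12$ in $s$,
with roots as close to $0$ as we wish.  We always normalize it in this
way.  Near this point, $\Phat$ is the product of a $21$-dimensional
ball in $\PGL_5$ with the family $F_c+tG_f$, where $t$ is small and
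$f$ is monic and near $f_*$.  The divisor $E$ is $t=0$.  We pass to
the sixfold cover
\[
F_{\tau,f}=F_c+\tau^6G_f .
\]

\begin{theorem}
\label{thm-chordal}
If $f_*$ is semistable, then the local monodromy group of the family
$F_{\tau,f}$ at $(0,f_*)$ fixes a nonzero $v\in\Lambda$ of norm
$\le0$.  If $f_*$ is stable, then $v$ may be taken negative, and
$\tau\varpi$ is bounded near $(0,f_*)$.
\end{theorem}

Consider the free $\E$-module on $r_1,\dots,r_{11}$, with
\begin{equation}
\label{eq-chain}
\ip{r_i}{r_i}=3,\qquad\ip{r_i}{r_{i+1}}=\theta,\qquad
\ip{r_i}{r_j}=0\ \text{ if }|i-j|>1.
\end{equation}
We write $\Lambda_{10}$ for its quotient by its radical.

\begin{theorem}
\label{thm-lattice}
Take $F_{\tau,f}$ as basepoint, with $f$ general and $\tau\neq0$
small.  Then $\Lambda$ is an orthogonal sum $\E e\oplus\Lambda_{10}$,
where $e$ is a chordal root.  The monodromy around $E$ acts on each
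summand by a unit.  Each triflection of $\Lambda_{10}$ in one of
$r_1,\dots,r_{11}$ is the restriction of a monodromy transformation of
$\Lambda$.
\end{theorem}

Both theorems come from the following substitution in the chart
$x_0=1$:
\begin{gather*}
x_1=s,\qquad x_5=\tau^2w,\\
x_2=x_1^2+\tau^3a,\qquad x_3=x_1x_2+\tau^3b,\qquad x_4=x_2^2+\tau^3c .
\end{gather*}
In this chart $F_c=(x_2-x_1^2)(x_4-x_2^2)-(x_3-x_1x_2)^2$.  Therefore
$F_{\tau,f}+x_5^3=\tau^6\Phi_{\tau,f}$, where
\[
\Phi_{\tau,f}=ac-b^2+f(s)+w^3+\tau^3(\text{a polynomial}).
\]
The substitution has Jacobian $\tau^{11}$, so
\begin{equation}
\label{eq-rescaled}
\frac{\Omega}{(F_{\tau,f}+x_5^3)^2}
=\frac1\tau\cdot\frac{ds\,da\,db\,dc\,dw}{\Phi_{\tau,f}^2}\,.
\end{equation}
Let $K_{\tau,f}$ be the zero locus of $\Phi_{\tau,f}$ in the closed
unit ball of $\C^5$.  For $\tau\neq0$ it is a $\sigma$-invariant
subset of $V$.  For $(\tau,f)$ near $(0,s^{12})$ it is a small
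deformation of the weighted homogeneous isolated singularity
$ac-b^2+s^{12}+w^3=0$.  So it is transverse to the unit sphere, and
whenever it is smooth it is a Milnor fiber $K$ of that singularity.
When $V$ is smooth, inclusion gives a map $H_4(K)\to\Lambda$
preserving inner products.

\begin{proof}[Proof of theorem~\ref{thm-lattice}]
Join the twelve roots of $f$ by a simple path.  Then $H_4(K)$ has a
basis $r_1,\dots,r_{11}$, where $r_i$ vanishes when the $i$th root
collides with the next.  Nonadjacent $r_i$ are represented by disjoint
cycles.  Adjacent ones span the Milnor lattice $D_4$ of a triple root,
which is definite and indecomposable, so
$0<|\ip{r_i}{r_{i+1}}|<3$.  After multiplying the $r_i$ by units we
therefore have \eqref{eq-chain}.

The Gram determinant $d_n$ of $r_1,\dots,r_n$ satisfies
$d_n=3d_{n-1}-3d_{n-2}$, giving $d_{10}=-3^5=\theta^{10}$ and
$d_{11}=0$.  So the span $L$ of $r_1,\dots,r_{10}$ is $\theta$ times
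its dual, which means that its underlying $\Z$-lattice is unimodular.
Hence $L$ is an orthogonal summand of both $H_4(K)$ and $\Lambda$.
Its complement in $H_4(K)$ is the radical, so $L=\Lambda_{10}$.  Since
$d_{10}<0$, its signature is $(9,1)$, and its complement $\E e$ in
$\Lambda$ is positive.  The radical therefore maps to zero, and the
image of $H_4(K)$ is $\Lambda_{10}$.  As a $\Z$-lattice $\E e$ has
determinant $\ip ee^2/3$.  This must be $3$, so $e$ is a root, and it
is chordal because it spans a summand.

A loop around $E$ takes $\tau$ to $\exp(\pi i/3)\tau$.  The coordinate
systems on $V$ given by these two values differ by
\[
(s,a,b,c,w)\mapsto(s,-a,-b,-c,\omega^{\pm1}w).
\]
The family $K_{\tau,f}$ is trivial over a disk around $\tau=0$, so the
monodromy acts on $H_4(K)$ as this automorphism of $K_{0,f}$ does.
Negating $(a,b,c)$ reverses the vanishing $2$-sphere of $ac-b^2$, so
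the action is by $-\omega^{\pm1}$.  Thus the monodromy preserves
$\Lambda_{10}$ and acts on it by a unit.  It then preserves $\E e$ as
well.

Finally, exchanging two consecutive roots of $f$, with $\tau=0$, acts
on $H_4(K)$ by a triflection in the corresponding $r_i$.  We may move
this loop slightly so that it misses the complex hypersurface on which
$F_{\tau,f}$ is singular.  It then acts on $\Lambda$ as required.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-chordal}]
The singular points of $K_{0,f_*}$ correspond to the multiple roots of
$f_*$.  A root of multiplicity $n+1$ gives $h+w^3$ with $h$ of type
$A_n$.  Here $n\le5$, and $n\le4$ if $f_*$ is stable.  Apply
lemma~\ref{lem-linear} to the span of these Milnor lattices in
$\Lambda_{10}$.  This gives $v\in\Lambda_{10}$, and any lift of $v$ to
$H_4(K)$ satisfies the hypothesis of lemma~\ref{lem-cycles}.  So $v$
is invariant, and by \eqref{eq-rescaled} the function
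$\ip{\tau\varpi}{v}$ is holomorphic at $(0,f_*)$.  If $v$ is negative
then lemma~\ref{lem-linear} bounds $\tau\varpi$.
\end{proof}

\section{Extending the period map}
\label{sec-extension}

We now use the invariant vectors to extend the period map, first
without framings and then with them.

\begin{theorem}
\label{thm-extension}
The period map extends to a morphism $\Mhat_{ss}\to\BB$, and the
preimage of $\quot$ is $\Mhat_s$.
\end{theorem}

\begin{lemma}
\label{lem-riemann}
If the local monodromy group of a family over $U$ fixes a nonzero
$v\in\Lambda$ of norm $\le0$, then the period map extends
holomorphically to $U\to\BB$.  If $v$ is negative, the image lies in
$\quot$.
\end{lemma}

\begin{proof}
The period map lifts to $U_0\to H\backslash\ball$, where
$H\subset P\Gamma$ is the stabilizer of the line $\C v$.  We claim
that there are an affine variety $A$ and a continuous plurisubharmonic
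function $\psi$ on it, such that $\{\psi<1\}$ is relatively compact,
contains $H\backslash\ball$, and maps holomorphically to $\BB$.

If $v$ is negative, center the ball at $\C v$, and take
$A=H\backslash\C^{10}$ with $\psi$ the Euclidean length.  If $v$ is
isotropic, we use the standard description of a cusp of a ball
quotient (see \cite{looijenga-ball}).  A normal subgroup $H'$ of
finite index in $H$ is a lattice in the Heisenberg group.  The
quotient $H'\backslash\ball$ is the set of vectors of length
$0<\psi<1$ in a negatively curved Hermitian line bundle on an abelian
variety.  Contracting the zero section and dividing by $H/H'$ gives an
affine cone $A$, whose vertex is the point added in the Baily--Borel
compactification.  This proves the claim.

The coordinates of $A$ pull back to bounded functions on $U_0$, so the
lift extends to $U\to A$ by Riemann's theorem.  By the maximum
principle, $\psi<1$ on the image.
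\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-extension}]
The set of points of $\Phat_{ss}$ to which the period map extends
holomorphically is open and $\PGL_5$-invariant.  It contains every
closed orbit outside $E$, by theorems~\ref{thm-GIT}
and~\ref{thm-isolated} and the lemma.  It contains $E\cap\Phat_{ss}$
by theorem~\ref{thm-chordal} and the lemma, since the extension on the
sixfold cover is invariant under the deck group and so descends.
Every orbit has a closed orbit in its closure, so this set is all of
$\Phat_{ss}$.  The complement of $P\forms_s$ in $P\forms$ has
codimension at least~$2$, so the map is algebraic by the theorems of
Levi and Chow.  Being invariant, it factors through $\Mhat_{ss}$.

At stable points $v$ is negative, so they map to $\quot$.  Conversely,
if a point maps to $\quot$ then its local monodromy group fixes a
point of the ball, and so is finite.  By
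theorem~\ref{thm-isolated}(iii), the $D_4$ point and the points of the
$A_5$ curve not over the chordal cubic map to cusps.  The remaining
point of that curve does so by continuity.
\end{proof}

The local monodromy groups on $\Phat_s$ are finite.  So
$P\framed_0\to P\forms_0$ extends uniquely to a branched covering
$P\framed_s\to\Phat_s$ with $P\framed_s$ a normal complex space
\cite{GR}; this is the Fox completion used in \cite{ACT}.  The actions
of $P\Gamma$ and $\PGL_5$ extend, and the latter is proper because it
is proper on $\Phat_s$.  Thus
\[
\Mhat_s^f=P\framed_s/\PGL_5
\]
is a normal complex space of dimension $10$, with
$P\Gamma\backslash\Mhat_s^f=\Mhat_s$.  Its \emph{discriminant locus}
and \emph{chordal locus} are the hypersurfaces lying over $\Dhat$ and
$E$.  The complement of their union is $\moduli_0^f$.

\begin{lemma}
\label{lem-proper}
The period map extends to a proper $P\Gamma$-equivariant holomorphic
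map $g:\Mhat_s^f\to\ball$.
\end{lemma}

\begin{proof}
It extends by Riemann's theorem and the maximum principle.  Let
$Q\subset\ball$ be compact.  By theorem~\ref{thm-extension},
$\Mhat_s\to\quot$ is proper, so $g^{-1}(Q)$ is covered by the
$P\Gamma$-translates of some compact set $Q'$.  Only finitely many
translates of $g(Q')$ meet $Q$, so $g^{-1}(Q)$ is compact.
\end{proof}

\section{The Jacobian of the period map}
\label{sec-jacobian}

This section takes the place of a Torelli theorem.  Its result is the
following.

\begin{theorem}
\label{thm-covering}
The period map $g$ carries each connected component of $\Mhat_s^f$
isomorphically onto $\ball$.
\end{theorem}

Fix bases of $\Lambda$ and $\forms$.  If $z\in\Lambda_\C$ and
$F\in\forms$ are holomorphic functions of $y_1,\dots,y_{10}$, put
\begin{align*}
W(z)&=\det\bigl(z,\ \partial z/\partial y_1,\dots,
  \partial z/\partial y_{10}\bigr),\\
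D(F)&=\det\bigl((x_i\,\partial F/\partial x_j)_{i,j},\
  \partial F/\partial y_1,\dots,\partial F/\partial y_{10}\bigr).
\end{align*}
These determinants have sizes $11$ and $35$.  We have
$W(hz)=h^{11}W(z)$ for any function $h$.  Where $W(z)\ne0$, the map
$y\mapsto\C z$ is defined and is a local isomorphism to $\cp^{10}$.

\begin{lemma}
\label{lem-jacobian}
There is a constant $\kappa\neq0$ such that, for every $10$-parameter
family of smooth cubic forms,
\[
W\bigl(\varpi(F)\bigr)=\kappa\,\delta(F)^{-2/3}D(F)
\]
up to a sixth root of unity.
\end{lemma}

\begin{proof}
At a given $F\in\forms_0$, regard $W(\varpi)$ and $D(F)$ as functions
of the ten vectors $\partial F/\partial y_j$.  By
\eqref{eq-local-torelli}, both are nonzero alternating forms on the
$10$-dimensional space $\forms/\gl_5F$.  So their ratio $J$ depends
only on $F$ and the branch of $\varpi$, and it never vanishes.  The
determinant of an element of $\Gamma$ is a unit of $\E$, so $J^6$ is
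single-valued on $\forms_0$.  Scaling the whole family shows that $J$
is homogeneous of degree
\[
11\cdot\bigl(-\tfrac53\bigr)-35=-\tfrac23\cdot80 .
\]

Near a general point of $\Delta$ the monodromy has order~$3$, and
$\varpi$ is bounded by theorem~\ref{thm-isolated}.  So $\varpi$ is
holomorphic on the cover obtained by adjoining $\delta^{1/3}$, and
$J^6$ is meromorphic there.  Since $\Delta$ is irreducible, there is
an integer $k$ such that $J^6\delta^k$ is holomorphic and nonzero
outside a subset of $\forms$ of codimension~$2$.  By Hartogs' theorem
this holds on all of $\forms$.  A homogeneous function with these
properties is constant, and comparing degrees gives $k=4$.
\end{proof}

\begin{lemma}
\label{lem-multiplicity}
For general $f$, the order of vanishing of $\delta(F_c+tG_f)$ at $t=0$
is a constant $m\ge22$.
\end{lemma}

\begin{proof}
Write $\delta(F_c+tG)=t^m\delta_m(G)+O(t^{m+1})$, with $\delta_m$ a
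nonzero form of degree $m$ on $\forms$.  For $X\in\gl_5$, the
derivative of $\delta$ along the vector field $F\mapsto XF$ is a
constant multiple of $\delta$.  Comparing coefficients of $t^{m-1}$
shows that $\delta_m$ is constant in the direction $XF_c$.  So
$\delta_m(G)$ depends only on $f=G|_R$.

If $f$ is divisible by $s^2$, then we may take for $G$ a combination
of monomials not divisible by $x_0^2$.  Every $F_c+tG$ is then
singular at $(1,0,0,0,0)$, so $\delta_m(G)=0$.  By
$\PGL_2$-symmetry, $\delta_m$ vanishes whenever $f$ has a multiple
root.  It is therefore divisible by the discriminant of $f$, which is
irreducible of degree~$22$.
\end{proof}

\begin{lemma}
\label{lem-unramified}
The map $g$ is a local isomorphism on $\moduli_0^f$, and at the points
lying over general points of $\Dhat$ and $E$.  The monodromy around
$E$ has order~$6$ in $P\Gamma$.
\end{lemma}

\begin{proof}
Take a small $10$-dimensional slice transverse to the orbit of the
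point in question in $\Phat_s$.  Let $B$ be the slice itself, its
triple cover branched along $\Dhat$, or its sixfold cover branched
along $E$, according to the case.  This kills the monodromy, using
theorem~\ref{thm-lattice} in the last case.  So $B$ maps onto a
neighborhood of the given point of $\Mhat_s^f$, by an open map.  It
suffices to show that the composition $B\to\ball$ is a local
isomorphism.  This will also prove the last assertion, since the
monodromy acts on the image of $B$ as the deck group acts on $B$.

On $\moduli_0^f$ we simply use \eqref{eq-local-torelli}.

At a general point of $\Dhat$, choose coordinates on $B$ with
$\delta=y_1^3$.  Then $D(F)$ is $y_1^2$ times a unit, and
$\delta^{-2/3}=y_1^{-2}$.  We have seen that $\varpi$ is holomorphic
on $B$, and lemma~\ref{lem-jacobian} shows that $W(\varpi)$ is a unit.

At a general point of $E$, take $F=F_c+\tau^6G_f$ with $y_1=\tau$.
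Here $f$ depends on $y_2,\dots,y_{10}$ and runs over a slice
transverse to a $\PGL_2$-orbit in $\cp^{12}$.  To compute $D(F)$, use
a basis of $\gl_5$ whose first three members $X_i$ annihilate $F_c$.
Thirteen of the columns are then
\[
\tau^6X_iG_f\quad(1\le i\le3),\qquad 6\tau^5G_f,\qquad
\tau^6G_{\partial f/\partial y_j}\quad(2\le j\le10).
\]
Remove these powers of $\tau$ and set $\tau=0$.  The thirteen columns
restrict on $R$ to a basis of the binary forms.  The other $22$ become
a basis of $\gl_5F_c$, the kernel of restriction.  So $D(F)$ is
$\tau^{77}$ times a unit.  By lemmas~\ref{lem-jacobian}
and~\ref{lem-multiplicity}, up to a unit,
\[
W(\tau\varpi)=\tau^{11}\cdot\tau^{-4m}\cdot\tau^{77}=\tau^{4(22-m)},
\]
with $m\ge22$.  But $\tau\varpi$ is bounded by
theorem~\ref{thm-chordal}, hence holomorphic on $B$, so the exponent
cannot be negative.  Thus $m=22$ and $W(\tau\varpi)$ is a unit.
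\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-covering}]
Restrict $g$ to a component $Z$, which is irreducible because it is
normal.  Let $S\subset Z$ be the analytic set on which $g$ is not a
local isomorphism.  By lemma~\ref{lem-unramified}, $S$ has codimension
at least~$2$.  Since $g$ is proper, $g(S)$ is analytic, also of
codimension at least~$2$, and the same then holds for
$S'=g^{-1}(g(S))$.  The map $Z-S'\to\ball-g(S)$ is a proper local
isomorphism, hence a covering.  Its source is connected and its target
is simply connected, so it is an isomorphism.

It remains to show that the fibers of $g$ are finite, since a finite
bimeromorphic map onto a manifold is an isomorphism.  This is van der
Waerden's purity argument.  Suppose a fiber has an irreducible
component $C$ of positive dimension.  Its image in $\Mhat_s$ is
compact and of positive dimension.  So a general hyperplane section of
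$\Mhat_{ss}$ pulls back to a hypersurface $Y\subset Z$ that meets $C$
without containing it.  Since $\ball$ is smooth, the hypersurface
$g(Y)$ is defined near the point $g(C)$ by one equation $h=0$.  Near
$C$, the hypersurfaces $Y$ and $\{h\circ g=0\}$ agree outside $S'$, so
they are equal.  But the second contains $C$, a contradiction.
\end{proof}

\section{The main theorem}
\label{sec-main}

We can now prove theorem~7.1 of \cite{ACT}.  We will use
theorem~\ref{thm-group} and lemma~\ref{lem-no-mirrors} below, whose
proofs do not depend on this section.

\begin{theorem}
\label{thm-main}
The map $g:\Mhat_s^f\to\ball$ is a $P\Gamma$-equivariant isomorphism.
It carries the discriminant locus onto $\HH_\Delta$, the chordal locus
onto $\HH_c$, and $\moduli_0^f$ onto $\ball-(\HH_\Delta\cup\HH_c)$.
The morphism $\Mhat_{ss}\to\BB$ is an isomorphism away from one cusp,
whose preimage is the rational $A_5$ curve.  It restricts to an
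isomorphism $\moduli_s\cong P\Gamma\backslash(\ball-\HH_c)$.
\end{theorem}

\begin{proof}
By theorem~\ref{thm-group}, $\Mhat_s^f$ is connected, so $g$ is an
isomorphism by theorem~\ref{thm-covering}.  Theorem~\ref{thm-group}
also identifies the chordal locus with $\HH_c$.  Each irreducible
component of the discriminant locus is fixed pointwise by the
monodromy around it, which is a triflection.  So it is a mirror.  It
is not a component of the chordal locus, so it is a nodal mirror.
Conversely, a nodal mirror misses $\moduli_0^f$ by
lemma~\ref{lem-no-mirrors} and is not contained in $\HH_c$, so it lies
in the discriminant locus.  This proves the assertions about $g$.
Dividing by $P\Gamma$ gives $\Mhat_s\cong\quot$ and the description of
$\moduli_s$.

Now $\Mhat_{ss}\to\BB$ is a birational morphism of projective
varieties with normal target.  By Zariski's main theorem its fibers
are nonempty and connected.  By theorem~\ref{thm-extension}, the
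preimage of the finite set of cusps is the disjoint union of the $D_4$
point and the $A_5$ curve.  So there are two cusps, with these as
their preimages.  Away from the second cusp the morphism is bijective,
and hence an isomorphism.
\end{proof}

\section{The monodromy group and the mirrors}
\label{sec-group}

It remains to show that the monodromy group is as large as possible,
and that no smooth cubic has its period on a mirror.  For the first we
need the following fact about the lattice defined by \eqref{eq-chain}.

\begin{theorem}[Allcock {\cite[\S5]{allcock-leech}}]
\label{thm-generators}
The group $\Aut\Lambda_{10}$ is generated by the scalars and the
triflections in $r_1,\dots,r_{11}$.
\end{theorem}

\begin{theorem}
\label{thm-group}
The projective monodromy group is $P\Gamma$; equivalently, $\Mhat_s^f$
is connected.  The image of the chordal locus is $\HH_c$.
\end{theorem}

\begin{proof}
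Use the basepoint of theorem~\ref{thm-lattice}, and let $Z$ be the
component of $\Mhat_s^f$ containing it.  Let $\Gamma_0\subset\Gamma$
be generated by the monodromy group and the scalars.  Then $P\Gamma_0$
is the stabilizer of $Z$.  We identify $Z$ with $\ball$ by
theorem~\ref{thm-covering}, so that
$\Mhat_s=P\Gamma_0\backslash\ball$.

The monodromy around $E$ acts on $\E e$ and $\Lambda_{10}$ by units,
and by lemma~\ref{lem-unramified} their ratio has order~$6$.  So
$\Gamma_0$ contains all pairs of units.  By
theorems~\ref{thm-lattice} and~\ref{thm-generators}, it then contains
$\Aut(\E e)\times\Aut\Lambda_{10}$, the full stabilizer of the mirror
$e^\perp$.  The monodromy around $E$ also fixes a component of the
chordal locus pointwise, and this component must be $e^\perp$.  The
image of $E$ in $\Mhat_s$ is irreducible, so the chordal locus of $Z$
is $\Gamma_0e^\perp$.  Both assertions will follow if we show that
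every chordal mirror is a $\Gamma_0$-translate of $e^\perp$.

First note that distinct chordal mirrors are disjoint.  If two of them
meet, then their roots span a definite lattice.  Their inner product
lies in $3\E$ and has absolute value less than $3$, so it is $0$.
They then span an orthogonal summand of $\Lambda$ whose underlying
$\Z$-lattice has determinant~$9$.  This is impossible, because that of
$\Lambda$ has determinant~$3$.

Suppose some chordal mirror is not a translate of $e^\perp$.  Its
image $Y$ is a closed hypersurface in $\Mhat_s$, and by disjointness
$Y\subset\moduli_s$.  Since $\Mhat_{ss}-\Mhat_s$ has dimension~$1$,
the closure of $Y$ is a projective variety, by the theorems of
Remmert--Stein and Chow.  For the same reason, cutting it by eight
general hyperplanes gives a complete curve $C\subset Y$.  The preimage
of $Y$ in $P\forms_s$ is defined by a polynomial of positive degree,
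which is invariant because $\SL_5$ has no nontrivial characters.  So
$Y$ is the zero set in $\moduli_s$ of a section of an ample line
bundle on $\moduli_{ss}$.

Now pass to the quotient of $\ball$ by a torsion-free subgroup of
finite index in $P\Gamma_0$.  By disjointness again, the preimage $Y'$
of $Y$ is smooth.  The previous paragraph shows that its normal bundle
has positive degree on a complete curve lying over $C$.  On the other
hand, the invariant metric on the normal bundle of a hyperplane in the
unit ball is $(1-|z|^2)^{-1}$ times the Euclidean one.  This metric
has negative curvature and descends to $Y'$, so the degree is
negative.  This contradiction completes the proof.
\end{proof}

\begin{lemma}
\label{lem-no-mirrors}
No triflection fixes a point of $\moduli_0^f$.
\end{lemma}

\begin{proof}
Suppose a triflection fixes the point given by a framing of
$F\in\forms_0$.  Its effect on this framing is then the same as that
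of some $\gamma$ in the finite subgroup of $\SL_5$ preserving $\C F$.
Raising both to a power prime to $3$, we may assume that the order of
$\gamma$ is a power of~$3$.  Write $\gamma F=\zeta F$.  Since $\delta$
is invariant and $\delta(F)\ne0$, we have $\zeta^{80}=1$, and so
$\zeta=1$.  Now $\SL_5$ acts with determinant $1$ on both $\forms$ and
$\gl_5$.  Hence $\gamma$ acts with determinant $1$ on
$\forms/\gl_5F$, which by \eqref{eq-local-torelli} is the tangent
space to the ball.  But a triflection acts on the tangent space at any
point of its mirror with determinant $\omega^{\pm1}$.
\end{proof}

\begin{remark}
Since the discriminant and the exceptional divisor in $\Mhat_s$ are
irreducible, theorem~\ref{thm-main} implies that $\Gamma$ is
transitive on the nodal roots and on the chordal roots.  In \cite{ACT}
this is established by lattice theory and is an input to the main
theorem.
\end{remark}

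\end{document}
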